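\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\WN}{\mathbb W}
\newcommand{\p}{\partial}
\newcommand{\Rec}{\mathcal R}
\newcommand{\Src}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\TT}{\mathcal T}
\newcommand{\Gen}{\mathcal A}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pair}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\grad}{grad}

\title[Passive imaging with unknown absorption]{Passive imaging with unknown absorption and unknown noise sources}
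\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study waves driven by Gaussian noise for the operator $\p_t^2+a\p_t-\Delta_g+A+q$ on a compact manifold with boundary. The law of the noise is unknown, and only the Neumann trace of the wave is recorded. Suppose first that the receivers occupy a strictly convex part of the boundary, and that the noise comes from a remote set from which the equation is exactly controllable. The noise may be correlated in space and time. We show that two media which are not gauge equivalent near the receivers give recordings with mutually singular laws, on every time interval however short. This is false for a flat boundary. Suppose next that the noise is white and acts inside the medium to be imaged. Under a convex foliation condition and a control condition, we show that the correlations on the boundary determine all the coefficients together with the intensity of the noise. The principal new point is that a variable absorption $a$ can be separated from an unknown distribution of sources, with no equipartition assumption.
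\end{abstract}
\maketitle

\section{Introduction}

By a \emph{medium} we mean a compact connected smooth Riemannian manifold $(M,g)$, with $n=\dim M\ge2$ and $\p M\neq\emptyset$, together with an operator
$$
P=\p_t^2+a\p_t+L,\qquad L=-\Delta_g+A+q .
$$
The functions $a,q$ and the vector field $A$ are smooth, real and independent of $t$. We study the equation
\begin{equation}\label{eq}
Pu=F\quad\text{in }\R\times M,\qquad u=0\quad\text{on }\R\times\p M,
\end{equation}
with a random source. We call $u[t]=(u(t),\p_tu(t))$ the \emph{state} of $u$, and write $\HH=H_0^1(M)\times L^2(M)$. A \emph{free wave} is a solution of \eqref{eq} with $F=0$ and states in $\HH$. All media are assumed to be dissipative, in the sense that there are $C,c>0$ such that the free waves satisfy
\begin{equation}\label{decay}
\norm{u[t]}_\HH\le Ce^{-ct}\norm{u[0]}_\HH,\qquad t\ge0 .
\end{equation}
This holds, for instance, if $a>0$, $A=0$ and $q\ge0$. Writing $e^{t\Gen}$ for the group of free waves on $\HH$, we solve \eqref{eq} for $F\in L^2(\R\times M)$ by
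\begin{equation}\label{duhamel}
u_F[t]=\int_{-\infty}^te^{(t-t')\Gen}(0,F(t'))\,dt' .
\end{equation}

A \emph{noise} is a bounded linear map $\xi:L^2(\R\times M)\to\GG$, where $\GG$ is a Hilbert space of centered Gaussian random variables. White noise $\WN$ is the case of an isometry, and $(\sigma\WN)(v)=\WN(\sigma v)$. Let $\Rec\subset\p M$ be open and nonempty, and let $\phi$ be a smooth compactly supported density on $\R\times\Rec$. The Neumann trace $\p_\nu u_F\in L^2_{loc}$ depends continuously on $F$, see \cite{LLT}. Hence there is $v_\phi\in L^2(\R\times M)$ such that
$$
\pair{\p_\nu u_F,\phi}=(F,v_\phi)_{L^2(\R\times M)} .
$$
The \emph{recording} is the Gaussian family $Y(\phi)=\xi(v_\phi)$. It is the Neumann trace of the solution of \eqref{eq} with source $\xi$. The passive imaging problem is to find the medium from $Y$, or from its correlations $\E[Y(\phi)Y(\phi')]$, without knowing the law of $\xi$.

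The usual way around the unknown noise is to assume equipartition, that is, $\xi=\sigma\WN$ with $\sigma^2$ proportional to $a$. For self-adjoint $L$ the correlations then reduce to active data. Without this assumption a weak correlation may be caused either by strong absorption or by weak sources. Whether the two can be told apart is a basic question in ambient noise tomography, see \cite{Tsai,Weaver}, and it is the main concern of this paper.

There is a gauge invariance. Consider two media, indexed by $j=1,2$, whose boundaries contain the same smooth manifold $\Rec$ as an open subset. We say that they are \emph{equivalent} on an open set $\UU\subset M_1$ if there are an isometry $\Psi$ from $\UU$ onto an open subset of $M_2$ and a positive $\kappa\in C^\infty(\UU)$ such that $\Psi=\mathrm{id}$ and $\kappa=1$ on $\UU\cap\Rec$, and
\begin{equation}\label{gauge}
P_1(\kappa\Psi^*u)=\kappa\Psi^*(P_2u)\quad\text{for all smooth }u .
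\end{equation}
The first order terms in \eqref{gauge} give
\begin{equation}\label{gauge1}
a_1=\Psi^*a_2,\qquad A_1=\Psi^*A_2+2\grad\log\kappa .
\end{equation}
Thus the absorption is not affected by $\kappa$.

We say that \eqref{eq} is \emph{exactly controllable} from an open set $\Src\subset M$ if, for some $T_0>0$, the map $F\mapsto u_F[T_0]$ takes $L^2((0,T_0)\times\Src)$ onto $\HH$. This follows from the geometric control condition \cite{BLR,RT}. Open subsets of $M$ are allowed to meet $\p M$. In the first two theorems the noise is subject only to the following conditions, where $N\subset M$ is a closed set.
\begin{itemize}
\item[(N1)] $\xi(v)=0$ whenever $v$ vanishes on $\R\times N$.
\item[(N2)] There are open sets $\Src,\Src'$ with $\overline\Src\subset\Src'\subset N$ such that \eqref{eq} is exactly controllable from $\Src$, and for each $F\in C_0^\infty(\R\times\Src')$ there is $C_F$ with
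$$
|(F,v)|^2\le C_F\,\E[\xi(v)^2],\qquad v\in L^2(\R\times M).
$$
\end{itemize}
The inequality holds for white noise, and for Mat\'ern noise of any order, multiplied by a smooth function with no zeros in $\Src'$. It remains true when any independent noise is added. Stationarity is not required.

\begin{theorem}\label{th_local}
For $j=1,2$, consider a medium with a noise $\xi_j$ satisfying (N1) and (N2), where $N_j\cap\Rec=\emptyset$. Suppose that $\Rec$ is strictly convex in $(M_1,g_1)$, and let $T>0$. If the laws of $Y_1$ and $Y_2$ on $(-T,T)\times\Rec$ are not mutually singular, then the media are equivalent on a neighborhood of $\Rec$.
\end{theorem}

In particular, the correlations on an arbitrarily short time interval determine the medium near $\Rec$. Moreover, a single short recording decides with probability one between any two given models whose media are inequivalent near $\Rec$. The test may depend on the two models.

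The conclusion propagates along a convex foliation. Let $\rho\in C^\infty(M_1)$, $K=\{\rho\ge0\}$ and $\ell>0$ satisfy the following.
\begin{itemize}
\item[(F1)] The Hessian of $\rho$ is positive definite on $K$.
\item[(F2)] $K\cap\p M_1\subset\Rec$.
\item[(F3)] Each $x\in K$ can be joined to $\p M_1$ by a path of length at most $\ell$ on which $\rho\ge\rho(x)$.
\end{itemize}
Condition (F1) implies (F3) for some $\ell$: follow a geodesic from $x$ in a direction in which $\rho$ does not decrease.

\begin{theorem}\label{th_fol}
In addition to the assumptions of Theorem \ref{th_local}, suppose that (F1)--(F3) hold, that $T>\ell$, and that the distance from $\Rec$ to $N_j$ in $M_j$ exceeds $\ell$ for $j=1,2$. Then the media are equivalent on a neighborhood of $K$.
\end{theorem}

For noise of this generality the absorption inside $N$ cannot be recovered, see Section \ref{sec_comp}. Our main global result says that it can be recovered if the noise is uncorrelated.

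\begin{theorem}\label{th_white}
Consider two media such that $(M_1,g_1)$ and $(M_2,g_2)$ are non-trapping and have the strictly convex boundary $\Rec=\p M_1=\p M_2$. Suppose that there is a smooth function on $M_1$ with positive definite Hessian. Let $\xi_j=\sigma_j\WN$, where $\sigma_j\in C^\infty(M_j)$ is real and \eqref{eq} is exactly controllable from $\{|\sigma_j|>\epsilon\}$ for some $\epsilon>0$. If $Y_1$ and $Y_2$ have the same correlations on $\R\times\Rec$, then the media are equivalent on $M_1$, the isometry $\Psi$ is onto $M_2$, and
$$
\sigma_1^2=\kappa^2\,\Psi^*\sigma_2^2 .
$$
\end{theorem}

The control condition holds whenever $\sigma_j$ has no zeros on the boundary. It can also be replaced by genericity of $\sigma_j$, and then the sources may be confined to an arbitrarily small set, see Proposition \ref{prop_generic}. If $A_1=0$ and $A_2=0$, then $\kappa=1$ by \eqref{gauge1}, and so $g$, $a$, $q$ and $\sigma^2$ are all determined up to a diffeomorphism fixing the boundary. To our knowledge, the results are new already in the following situations.

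\begin{example}
Let $M$ be the unit ball and $g=c^{-2}dx^2$, where $c$ is smooth, positive and radial and $(r/c)'>0$. Let $a>0$, $A=0$, $q\geq0$ and $\sigma|_{\p M}>0$, with no symmetry assumed for these coefficients. Then Theorem \ref{th_white} applies.
\end{example}

\begin{example}
Let $M$ be the Euclidean unit ball, $0<b<b'<1$ and $\Rec=\p M\cap\{x_n>b'\}$. The equation is exactly controllable from any neighborhood of $\p M\cap\{x_n\le b\}$, and Theorem \ref{th_local} applies to noise located there. One may think of receivers on a continent and sources in the surrounding ocean.
\end{example}

The proofs use the Boundary Control method \cite{Belishev,KKL}, and their central idea is taken from Kian, Kurylev, Lassas and Oksanen \cite{KKLO}. These authors recover $A$ and $q$ on a known manifold from active measurements on disjoint sets. They observe that, near a strictly convex set of receivers, domains of influence isolate single points. Waves can therefore be localized without computing their norms, and the construction can be iterated along a convex foliation. We show that this idea needs no knowledge of the sources at all: it suffices to know which functions occur as Neumann traces of waves. We then extract this information from the noise. Our recovery of distances adapts a test of Lassas and Oksanen \cite{LO}.

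High frequency information contained in noise correlations is studied in \cite{CdV,GP}. Exact uniqueness was first obtained by Helin, Lassas, Oksanen and Saksala \cite{HLOS}. They determine the metric in an equation with no lower order terms, assuming that white noise is present on the open set of receivers itself. Agaltsov, Hohage and Novikov \cite{AHN} treat a spherically symmetric model of the Sun with absorption, taking as data the imaginary part of the Green function at two heights. The closest result to Theorem \ref{th_white} that we know is due to M\"uller and Hohage \cite{MH}. They recover a scalar potential in a time-harmonic equation in the presence of unknown interior sources, using covariances on two hypersurfaces and a nondegeneracy condition on exterior sources. Theorem \ref{th_white} uses all frequencies and a convexity hypothesis, but only one surface and no exterior sources, and the leading coefficients are unknown too.

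Hohage and Liu \cite{HL} determine an obstacle together with a source strength, and \cite{QXZ} determines a random source in a known medium. Inversion of correlations without equipartition is studied numerically in \cite{DF,MHFG}. For related self-adjoint problems in which the normalization of eigenfunctions is unknown, see \cite{FK,Ylinen}.

\subsection{Outline of the paper}
In Section \ref{sec_tools} we turn the statistical assumption of Theorem \ref{th_local} into a deterministic condition (H), which says that the two media have many waves with the same Neumann trace. In Section \ref{sec_local} we use convexity to show that such waves are related by a local operator, and that this operator is a gauge transformation. This proves Theorem \ref{th_local}. Section \ref{sec_fol} continues the gauge along the foliation and proves Theorem \ref{th_fol}.

Theorem \ref{th_white} is proved in Section \ref{sec_white}. The difficulty there is that a mode of the medium may cancel out of the correlations, and we show that only finitely many modes can do so. Section \ref{sec_comp} contains the generic result and two counterexamples.

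\section{Tools for the passive problem}\label{sec_tools}

\subsection{Correlations as waves}
Correlating the recording with a random variable gives the trace of a deterministic wave:
\begin{equation}\label{corr}
\E[ZY(\phi)]=(\xi^*Z,v_\phi)=\pair{\p_\nu u_{\xi^*Z},\phi},\qquad Z\in\GG .
\end{equation}
This identity takes the place of Blagove\v{s}\v{c}enski\u{\i}'s identity. By (N1), (N2) and the Riesz representation theorem,
\begin{equation}\label{range}
C_0^\infty(\R\times\Src')\subset\Ran\xi^*\subset L^2(\R\times N).
\end{equation}
The next lemma is the elementary part of the Feldman--H\'ajek theorem.

\begin{lemma}\label{lem_FH}
Suppose that the laws of $Y_1$ and $Y_2$ on $(-T,T)\times\Rec$ are not mutually singular. Then for each $F_1\in\Ran\xi_1^*$ there is $F_2\in\Ran\xi_2^*$ such that $\p_\nu u_{1,F_1}=\p_\nu u_{2,F_2}$ on $(-T,T)\times\Rec$.
\end{lemma}

\begin{proof}
We claim that $\E[Y_1(\phi)^2]\le C\,\E[Y_2(\phi)^2]$ for $\phi$ supported in $(-T,T)\times\Rec$. Otherwise there are $\phi_k$ with $\E[Y_1(\phi_k)^2]=k$ and $\E[Y_2(\phi_k)^2]\le2^{-k}$. The event $Y(\phi_k)\to0$ then has probability zero under the first law and probability one under the second, a contradiction.

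Let $F_1=\xi_1^*Z_1$. By the claim, the functional $Y_2(\phi)\mapsto\E[Z_1Y_1(\phi)]$ is well defined and bounded. It is therefore represented by some $Z_2\in\GG_2$, and by \eqref{corr} we may take $F_2=\xi_2^*Z_2$.
\end{proof}

\subsection{Unique continuation and decompositions}
We write $d$ for the distance on $M$ and $B(z,h)$ for the open balls. By finite speed of propagation, a solution of $Pu=0$ with zero Dirichlet data whose state $u[0]$ vanishes on $B(z,h)$ vanishes on the double cone $\{|t|+d(x,z)<h\}$. The converse direction is Tataru's theorem \cite{Tataru}, which allows any smooth time-independent lower order terms. Applying it, in the form \cite[Theorem 3.16]{KKL}, in a chain of small balls gives the following statement.

\begin{lemma}\label{lem_uc}
Let $\gamma:[0,l]\to M$ be a unit speed path with $\gamma((0,l])\subset M^\inter$, and let $h\ge l$. Let $\Gamma$ be a hypersurface through $\gamma(0)$, open in $\p M$ if $\gamma(0)\in\p M$. Suppose that $u$ is a smooth solution of $Pu=0$ near the set
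$$
\{(t,\gamma(r));\ 0\le r\le l,\ |t|\le h-r\},
$$
and that its Cauchy data on $\R\times\Gamma$ vanish near $[-h,h]\times\{\gamma(0)\}$. Then $u=0$ near this set.
\end{lemma}

We need two more standard facts. The first follows from elliptic regularity for $L$. The second is the Dixmier--Malliavin theorem \cite[Th\'eor\`eme 3.3]{DM} for the group $e^{t\Gen}$.
\begin{itemize}
\item[(R)] Let $I\subset\R$ and $\Omega\subset M$ be open. If $u\in C^\infty(I;H^1_0(M))$ and $Pu$ is smooth in $I\times\Omega$, then so is $u$. In particular, the states of the smooth free waves are the smooth vectors of $e^{t\Gen}$, and they include $C_0^\infty(M^\inter)^2$.
\item[(DM)] Given $\delta>0$, every smooth free wave is a finite sum $\sum\theta_i*w_i$, where the $w_i$ are smooth free waves, $\theta_i\in C_0^\infty((-\delta,\delta))$, and the convolution is in time.
\end{itemize}

A cutoff applied to a smooth state may destroy the compatibility conditions at $\p M$. The next lemma is a substitute for a partition of unity. From now on $I=(-T,T)$.

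\begin{lemma}\label{lem_split}
Let $u\in C^\infty(I\times\Omega)$ solve $Pu=0$ and vanish on $I\times(\Omega\cap\p M)$. Let $E\subset\Omega$ be compact, and let $O_+,O_-\subset\Omega$ be open sets covering $E\cap\supp u[0]$. Then there are smooth free waves $w_\pm$ with $\supp w_\pm[0]\subset O_\pm$ and $w_+[0]+w_-[0]=u[0]$ on $E$.
\end{lemma}

\begin{proof}
Put $O_0=\Omega\setminus\supp u[0]$. Choose $\chi_i\in C_0^\infty(O_i)$, $i\in\{0,+,-\}$, whose sum is one near $E$, and $\theta\in C_0^\infty((-\delta,\delta))$ equal to one near $0$. Let $F_i=\theta[P,\chi_i]u$. Near $t=0$ the function $\chi_iu-u_{F_i}$ is a smooth solution of \eqref{eq} with no source, so it coincides there with a smooth free wave $w_i$. If $\delta$ is small, finite speed of propagation gives $w_0=0$, $\supp w_\pm[0]\subset O_\pm$ and $\sum_iu_{F_i}[0]=0$ on $E$.
\end{proof}

\subsection{Pairs of waves}
Let $\Omega_j\subset M_j$ be open sets containing $\Rec$. We call $(u_1,u_2)$ a \emph{pair} if $u_j\in C^\infty(I\times\Omega_j)$ solves $P_ju_j=0$ and vanishes on $I\times(\Omega_j\cap\p M_j)$, and
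$$
\p_\nu u_1=\p_\nu u_2\quad\text{on }I\times\Rec .
$$
The pairs form a vector space that is invariant under $\p_t$. Sections \ref{sec_local} and \ref{sec_fol} use the data only through the following condition.
\begin{itemize}
\item[(H)] For $j=1,2$, every smooth free wave $w$ of $P_j$ and every nonempty open $V\subset M_j$, there is a pair with $u_j[0]=w[0]$ on $\Omega_j\setminus V$.
\end{itemize}
The exceptional set $V$ is needed only for Theorem \ref{th_white}.

\begin{lemma}\label{lem_H}
Under the assumptions of Theorem \ref{th_local}, condition (H) holds with $\Omega_j=M_j\setminus N_j$ and with $T$ replaced by any $T'\in(0,T)$.
\end{lemma}

\begin{proof}
Convexity is not used here, so it is enough to consider $j=1$. We show first that every smooth free wave $w$ of $P_1$ coincides on $I\times\Omega_1$ with $u_{1,F}$ for some $F\in C_0^\infty(\R\times\Src_1')$.

Write $w=\sum\theta_i*w_i$ as in (DM), with $\delta=1$. By exact controllability there are $G_i\in L^2(\R\times\Src_1)$, compactly supported in time, such that $u_{1,G_i}=w_i$ for $t\ge-T-1$. The function $\tilde w=\sum\theta_i*u_{1,G_i}$ equals $w$ for $t>-T$ and vanishes for large negative $t$. By (R) it is smooth outside $\R\times\overline{\Src_1}$. Choose $\chi\in C_0^\infty(\Src_1')$ equal to one near $\overline{\Src_1}$. Then $P_1((1-\chi)\tilde w)=-[P_1,\chi]\tilde w$ is smooth and supported in $\R\times\supp\chi$. Cutting it off after time $T$ gives the required $F$.

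By \eqref{range} and Lemma \ref{lem_FH}, every smooth free wave of $P_1$ has the same trace on $I\times\Rec$ as $u_{2,F}$ for some $F\in L^2(\R\times N_2)$. Now decompose $w=\sum\theta_i*w_i$ with $\delta=T-T'$, and let $F_i$ be such a source for $w_i$. The function $u_2=\sum\theta_i*u_{2,F_i}$ is smooth in $\R\times\Omega_2$ by (R), and $(w,u_2)$ is a pair on $(-T',T')$.
\end{proof}

\section{Local determination of the medium}\label{sec_local}

We assume (H) in this section. Let $\Gamma$ be a hypersurface embedded in both $\Omega_1$ and $\Omega_2$, and let $p\in\Gamma$. Near $p$ we identify the two manifolds by their normal coordinates $(s,z)$, where $s$ is the signed distance to $\Gamma$ and $z\in\Gamma$ is the closest point. We treat two cases together.
\begin{itemize}
\item[(B)] $\Gamma$ is an open subset of $\Rec$, and $s\ge0$.
\item[(I)] $p$ is an interior point of both manifolds. There are $\epsilon>0$ and a smooth positive function $\kappa_0$ on the coordinate neighborhood such that every pair satisfies $u_1=\kappa_0u_2$ for $|t|<\epsilon$ and $s\le0$.
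\end{itemize}
We say that $\Gamma$ is strictly convex at $p$ if the Hessian of $s$ is negative definite on $T_p\Gamma$. By $\WW$ we denote a coordinate box $(0,\varepsilon)\times\Gamma'$, where $\Gamma'$ is a small ball around $p$ in $\Gamma$. It will be shrunk finitely many times.

\begin{proposition}\label{prop_local}
Suppose that (B) or (I) holds and that $\Gamma$ is strictly convex at $p$ for $g_1$. If $\WW$ is small, then $g_1=g_2$ in $\WW$, and there is a nowhere vanishing $\kappa\in C^\infty(\WW)$ such that, in $\WW$,
$$
P_1\kappa=\kappa P_2,\qquad u_1(0)=\kappa u_2(0)\quad\text{for all pairs}.
$$
\end{proposition}

The proof requires four lemmas. Fix $r\in(0,T)$, with $r<\epsilon$ in case (I), so small that the closures of the balls $B_j(p,3r)$ lie in the coordinate neighborhood and in $\Omega_j$. By (H), the state of any smooth free wave of $P_j$ agrees on $B_j(p,3r)$ with $u_j[0]$ for some pair. Let $\Gamma_0$ be a neighborhood of $p$ in $\Gamma$. We take $\Gamma_0$ and $\WW$ inside $B_1(p,r/2)\cap B_2(p,r/2)$.

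\subsection{Recovery of the distances}

\begin{lemma}\label{lem_balls}
Let $(u_1,u_2)$ be a pair, $z\in\Gamma_0$ and $0<h\le r$. Then $u_1[0]=0$ on $B_1(z,h)$ if and only if $u_2[0]=0$ on $B_2(z,h)$.
\end{lemma}

\begin{proof}
If $u_1[0]=0$ on $B_1(z,h)$, then $u_1$ vanishes near $(-h,h)\times\{z\}$. In both cases (B) and (I), the Cauchy data of $u_2$ on $\R\times\Gamma$ vanish near the same set. Lemma \ref{lem_uc} gives $u_2[0]=0$ on $B_2(z,h)$. The converse is symmetric.
\end{proof}

\begin{lemma}\label{lem_metric}
If $\WW$ is small, then $d_1(y,z)=d_2(y,z)$ for $y\in\WW$ and $z\in\Gamma_0$, and $g_1=g_2$ in $\WW$.
\end{lemma}

\begin{proof}
Let $y=(s_0,z_0)\in\WW$ and $0<\delta<s_0$. Choose a pair for which the restriction of $u_1[0]$ to $B_1(p,3r)$ is nonzero and supported in $B_1(y,\delta)$. This state does not vanish identically on $B_1(z_0,s_0+\delta)$, and it vanishes on $B_1(z,d_1(y,z)-\delta)$ for every $z\in\Gamma_0$. By Lemma \ref{lem_balls} there is a point $x_\delta$ with $u_2[0](x_\delta)\ne0$ and
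$$
d_2(x_\delta,z_0)<s_0+\delta,\qquad d_2(x_\delta,z)\ge d_1(y,z)-\delta,\quad z\in\Gamma_0 .
$$
We have $s(x_\delta)\geq0$; in case (I) this follows from $u_1=\kappa_0u_2$. Let $x$ be a limit point of $x_\delta$ as $\delta\to0$. Then
$$
d_2(x,z_0)\le s_0\le d_1(y,z)\le d_2(x,z),\qquad z\in\Gamma_0 .
$$
If $\WW$ is small, the closest point to $x$ on $\Gamma$ lies in $\Gamma_0$. Hence it is $z_0$, and $x=(s_0,z_0)=y$. Thus $d_1(y,z)\le d_2(y,z)$, and equality follows by symmetry.

For $z$ near $z_0$ the function $d_1(\cdot,z)=d_2(\cdot,z)$ is smooth near $y$, and its differential at $y$ has unit length in both metrics. As $z$ varies, these differentials fill a neighborhood of $ds$ in the unit sphere of $g_1$. So the two dual quadratic forms at $y$ agree on an open cone, and therefore everywhere.
\end{proof}

It follows that $\Gamma$ is strictly convex at $p$ also for $g_2$. From here on the two media play symmetric roles.

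\subsection{Localization by convexity}
The next lemma is a variant of the convexity argument in \cite[Section 3.1]{KKLO}.

\begin{lemma}\label{lem_chord}
If $\WW$ is small, then for each $x\in\WW$ there are $z_+,z_-\in\Gamma_0$ such that the closed balls in $M_1$ with centers $z_\pm$ and radii $h_\pm=d_1(x,z_\pm)$ meet only at $x$.
\end{lemma}

\begin{proof}
In case (B), extend $g_1$ smoothly across $\Gamma$. As $n\ge2$, there is a unit speed geodesic $\gamma$ with $\gamma(0)=x$ and $(s\circ\gamma)'(0)=0$. By strict convexity and continuity there are $c_0,t_0>0$, independent of $\gamma$ and of $x$ near $p$, such that $(s\circ\gamma)''\le-2c_0$ on $[-t_0,t_0]$. Thus $s(\gamma(t))\le s(x)-c_0t^2$. If $\WW$ is small, $\gamma$ reaches $\Gamma_0$ in both directions within time $(s(x)/c_0)^{1/2}$, first at points $z_\pm$.

Being short, this chord is the unique shortest path from $z_-$ to $z_+$, and its length is $h_-+h_+$. A point $y$ in both balls gives a path from $z_-$ through $y$ to $z_+$ of length at most $h_-+h_+$. This path is the chord, and $y=x$.
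\end{proof}

\begin{lemma}\label{lem_germ}
Let $(u_1,u_2)$ be a pair and $x\in\WW$. Then $u_1[0]$ vanishes near $x$ if and only if $u_2[0]$ does.
\end{lemma}

\begin{proof}
Suppose that $u_1[0]=0$ near $x$. The complements $O_\pm$ in $\Omega_1$ of the two closed balls in Lemma \ref{lem_chord} cover $\supp u_1[0]$. By Lemma \ref{lem_split} and (H), there are pairs $(u_1^\pm,u_2^\pm)$ and a small $\delta>0$ such that
$$
u_1^\pm[0]=0\ \text{ on }B_1(z_\pm,h_\pm+\delta),\qquad u_1[0]=u_1^+[0]+u_1^-[0]\ \text{ on }B_1(p,r).
$$
By Lemma \ref{lem_balls} the same relations hold with the index $2$. The balls $B_2(z_\pm,h_\pm+\delta)$ contain $x$ by Lemma \ref{lem_metric}, and so does $B_2(p,r)$. Hence $u_2[0]=0$ near $x$. The converse is symmetric.
\end{proof}

We use Peetre's theorem \cite{Peetre}: a linear map from $C_0^\infty$ to $C^\infty$ that does not increase supports is a differential operator with smooth coefficients and locally finite order. No continuity is assumed.

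\begin{proof}[Proof of Proposition \ref{prop_local}]
Given $f\in C_0^\infty(\WW)^2$, choose a pair with $u_1[0]=f$ in $\WW$. By Lemma \ref{lem_germ}, the map $f\mapsto u_2(0)|_\WW$ is well defined, linear, and does not increase supports. By Peetre's theorem and Lemma \ref{lem_germ} there is an operator $D=D_0+D_1\p_t$, with $D_0,D_1$ differential operators on $\WW$, such that
$$
u_2(0)=(Du_1)(0)\quad\text{in $\WW$, for all pairs}.
$$
Applying this to $(\p_tu_1,\p_tu_2)$ we get $u_2[0]=(Du_1)[0]$. Symmetrically, $u_1(0)=(D'u_2)(0)$ for an operator $D'$ of the same form. Hence $u_1(0)=(D'Du_1)(0)$.

Since $P_1$ is monic in $\p_t$, we can write $D'D=RP_1+D''$, where $R,D''$ are differential operators and $D''$ has degree at most one in $\p_t$. Then $u_1(0)=(D''u_1)(0)$, and $u_1[0]$ is locally arbitrary. So $D''=1$, that is,
\begin{equation}\label{unit}
D'D-1=RP_1 .
\end{equation}
In particular, neither $D$ nor $D'$ vanishes on an open set.

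The total orders $m,m'$ of $D,D'$ at a point are lower semicontinuous and locally bounded, and hence locally constant on a dense open set. Suppose that $m+m'>0$ at a point of this set. By \eqref{unit}, the product of the principal symbols of $D$ and $D'$ at this point is divisible by $|\eta|_g^2-\tau^2$, where $(\tau,\eta)$ is dual to $(t,x)$. This quadratic form has rank $n+1\ge3$, so it is irreducible and divides one of the two symbols. That is impossible, because both symbols are nonzero and have degree at most one in $\tau$. Thus $m=m'=0$ on a dense set. By continuity $D$ and $D'$ are multiplications, and by \eqref{unit} we have $D'=\kappa$ and $D=\kappa^{-1}$.

We apply $u_1(0)=\kappa u_2(0)$ to all the time derivatives of a pair, and see that $u_1-\kappa u_2$ vanishes to infinite order at $t=0$. Therefore $(P_1\kappa-\kappa P_2)u_2=0$ at $t=0$. This operator has degree at most one in $\p_t$, and $u_2[0]$ is locally arbitrary. Hence it is zero.
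\end{proof}

\subsection{Recovery near the receivers}
We call $x\in\Omega_1$ \emph{matched} if there are a neighborhood $O\subset\Omega_1$ of $x$, an isometry $\Psi$ from $O$ onto an open subset of $\Omega_2$ and a positive $\kappa\in C^\infty(O)$ such that \eqref{gauge} holds and
\begin{equation}\label{match}
u_1(0)=\kappa\Psi^*u_2(0)\quad\text{in $O$, for all pairs}.
\end{equation}
The matched points form an open set, which we denote by $\UU$.

\begin{lemma}\label{lem_glue}
The local maps $\Psi$ and $\kappa$ fit together on $\UU$, and $\Psi$ is injective. If $\Rec$ is strictly convex for $g_1$, then $\Rec\subset\UU$, and $\Psi=\mathrm{id}$ and $\kappa=1$ on $\Rec$.
\end{lemma}

\begin{proof}
By (H), the values of $u_j(0)$ at two distinct interior points of $\Omega_j$ can be prescribed freely. For $j=2$ this shows that \eqref{match} determines $\Psi(x)$ and $\kappa(x)$ at interior points $x$, and then everywhere by continuity. For $j=1$ it shows that $\Psi$ is injective on the interior points. As $\Psi$ is open and preserves the interior, it is injective on $\UU$.

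Let $p\in\Rec$ and apply Proposition \ref{prop_local} in case (B). We have $2\grad\log|\kappa|=A_1-A_2$ in $\WW$. Integrating in $s$, we see that $\kappa$ extends smoothly and without zeros to $s=0$. There
$$
\p_\nu u_1(0)=\kappa\,\p_\nu u_2(0)=\kappa\,\p_\nu u_1(0)
$$
for all pairs. Suppose that $\kappa\ne1$ on a nonempty open subset of $\Rec$. By (H) and translation in time, every smooth free wave of $P_1$ has zero Cauchy data on this subset for all $t$. All these waves vanish by Lemma \ref{lem_uc}, which is absurd. Thus $\kappa=1$ for $s=0$, and $\kappa>0$ in $\WW$. So $p$ is matched, and $\Psi$ is the identity in normal coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_local}]
Lemma \ref{lem_H} gives (H). By Lemma \ref{lem_glue} the media are equivalent on $\UU\supset\Rec$.
\end{proof}

\section{Continuation along a convex foliation}\label{sec_fol}

\begin{proposition}\label{prop_fol}
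Assume (H) and (F1)--(F3). Suppose that $\Rec$ is strictly convex for $g_1$, that $T>\ell$, and that $\{d_j(\cdot,\Rec)\le\ell\}\subset\Omega_j$ for $j=1,2$. Then $K\subset\UU$.
\end{proposition}

\begin{proof}
Suppose not, and let $p$ maximize $\rho$ on the compact set $K\setminus\UU$. By (F2) and Lemma \ref{lem_glue}, $p$ is an interior point, and $p\in\Omega_1$ by (F3). The set $G=\{\rho>\rho(p)\}$ is contained in $\UU$. We show in three steps that $p$ is matched.

\emph{Step 1.} For any pair, $u_1-\kappa\Psi^*u_2$ is annihilated by $P_1$ in $I\times G$. By Lemma \ref{lem_glue} it has zero Cauchy data on $I\times(G\cap\p M_1)$. We stop the paths in (F3) at their first boundary point and apply Lemma \ref{lem_uc} along them. This gives
\begin{equation}\label{inG}
u_1=\kappa\Psi^*u_2\quad\text{in }(\ell-T,T-\ell)\times G .
\end{equation}
The same paths show that $\Psi(G)$ lies in the compact set $\{d_2(\cdot,\Rec)\le\ell\}\subset\Omega_2$ and, in view of \eqref{gauge1}, that $\log\kappa$ is bounded on $G$.

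\emph{Step 2.} There is a hypersurface $\Gamma$ through $p$ that is strictly convex at $p$ and whose side $\{s<0\}$ lies in $G$ near $p$. If $d\rho(p)\ne0$, we take the level set of $\rho$. Otherwise $p$ is a strict local minimum of $\rho$, and we take a small geodesic sphere through $p$.

The curves $s\mapsto\Psi(s,z)$, $s<0$, are unit speed geodesics in $M_2$. Let $p_2\in\Omega_2$ be the limit of $\Psi(s,p)$ as $s\to0$. By (H) there is a pair $(u_1^0,u_2^0)$ with $u^0_1(0,p)\ne0$. Since $\kappa$ is bounded, $u_2^0(0,p_2)\neq0$, and so $p_2\notin\p M_2$. For $z$ near $p$ the geodesics therefore continue past $s=0$. They define a smooth extension of $\Psi|_{s<0}$ to a neighborhood of $p$. By continuity the extension pulls $g_2$ back to $g_1$ for $s\le0$. Hence it is a diffeomorphism near $p$, and it is the identity in the normal coordinates of $\Gamma$ and of its image. We use these coordinates.

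\emph{Step 3.} The function $\kappa_0=u_1^0(0)/u_2^0(0)$ is smooth and positive near $p$, and it equals $\kappa$ for $s<0$. By \eqref{inG} we are in case (I). Proposition \ref{prop_local} gives $g_1=g_2$ for $s>0$, and the function it provides must be the quotient $\kappa_0$. By continuity, \eqref{gauge} and \eqref{match} hold with $\kappa_0$ in a full neighborhood of $p$. Thus $p\in\UU$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_fol}]
Apply Lemma \ref{lem_H} with $T'\in(\ell,T)$, and then Proposition \ref{prop_fol} and Lemma \ref{lem_glue}.
\end{proof}

\section{Global determination with noise inside the medium}\label{sec_white}

In this section $\Rec=\p M$ is strictly convex, $M$ is non-trapping and $\xi=\sigma\WN$. The transposes of $L$ and $P$ with respect to the Riemannian volume are denoted by $L^t$ and $P^t$. By \cite{BLR} and \cite{LLT}, for every large $T_0$ the free waves satisfy
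\begin{equation}\label{obs}
C^{-1}\norm{u[0]}_\HH\le\norm{\p_\nu u}_{L^2((0,T_0)\times\p M)}\le C\norm{u[0]}_\HH .
\end{equation}

Let $w^\phi=u_F$ with $F=\xi^*Y(\phi)=\sigma^2v_\phi$. By \eqref{corr},
\begin{equation}\label{virtual}
\pair{\p_\nu w^\phi,\phi'}=\E[Y(\phi)Y(\phi')].
\end{equation}
If $\phi$ is supported in $t<0$, then so is $v_\phi$, and $w^\phi$ is free for $t\ge0$. We define
$$
\MM=\text{the closure in $\HH$ of }\{w^\phi[0];\ \supp\phi\subset\{t<0\}\}.
$$
Translating $\phi$ to the past shows that $e^{t\Gen}\MM\subset\MM$ for $t\ge0$. This way of building states from the correlation of the past with the future is borrowed from stochastic realization theory \cite{LP}.

\subsection{Silent modes}
In this subsection we complexify $\HH$ and $\MM$. The generator
$$
\Gen(f_0,f_1)=(f_1,-Lf_0-af_1)
$$
is a bounded perturbation of a skew-adjoint operator whose inverse lies in a Schatten class. Such an operator has compact resolvent, and by Keldysh's theorem \cite[Chapter V]{GK} its generalized eigenvectors span a dense subspace. By \eqref{decay} the eigenvalues lie in a strip $-C\le\operatorname{Re}\lambda\le-c$.

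A direct computation and elliptic regularity show that the eigenvectors of the transpose $\Gen^t$ are the functionals
$$
m_\psi(f_0,f_1)=\int_M\psi\,(f_1+(\lambda+a)f_0),
$$
where $\psi\in C^\infty(M)$ is a nonzero solution of
\begin{equation}\label{mode}
(L^t+\lambda a+\lambda^2)\psi=0,\qquad\psi|_{\p M}=0 .
\end{equation}
By \eqref{duhamel},
\begin{equation}\label{moment}
m_\psi(u_F[0])=\int_{-\infty}^0\int_Me^{-\lambda t}\psi F .
\end{equation}
We call $\psi$, and also $\lambda$, \emph{silent} if $m_\psi$ vanishes on $\MM$.

\begin{proposition}\label{prop_silent}
If \eqref{eq} is exactly controllable from $\Src=\{|\sigma|>\epsilon\}$ for some $\epsilon>0$, then only finitely many eigenvalues are silent.
\end{proposition}

We begin with two lemmas. Norms without a subscript are those of $L^2(M)$.

\begin{lemma}\label{lem_silent}
There is $C>0$ such that every silent $\psi$ satisfies
$$
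\Big|\int_M\sigma^2\psi v\Big|\le\frac C{|\lambda|}\norm\psi\norm{(L^t-\lambda a+\lambda^2)v},\qquad v\in C^\infty(M).
$$
\end{lemma}

\begin{proof}
By \eqref{decay} the resolvent of $\Gen$ is uniformly bounded in the right half-plane, which contains $-\lambda$. Write $(-\lambda-\Gen)^{-1}(0,\sigma^2\psi)=(w,-\lambda w)$. Then
$$
(L-\lambda a+\lambda^2)w=\sigma^2\psi,\qquad w|_{\p M}=0,\qquad\norm w\le C|\lambda|^{-1}\norm\psi .
$$
For $F=1_{t<0}\,e^{-\lambda t}\sigma^2\psi$ we have $u_F=e^{-\lambda t}w$ when $t<0$. If $\phi$ is supported in $t<0$, then by \eqref{moment}
$$
\pair{\p_\nu u_F,\phi}=\iint Fv_\phi=m_\psi(w^\phi[0])=0 .
$$
Hence $\p_\nu w=0$ on the whole boundary. Integration by parts gives
$\int\sigma^2\psi v=\int w\,(L^t-\lambda a+\lambda^2)v$, with no boundary terms.
\end{proof}

Consider a sequence of solutions of \eqref{mode} with $\norm\psi=1$ and
$$
\lambda=-\alpha+i/\hbar,\qquad\hbar\to0^+,\qquad\alpha\to\alpha_0 ,
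$$
and put $\varphi=\overline\psi$. By an \emph{$\hbar$-differential operator} we mean an operator of fixed order, given locally by $Q=\sum c_\beta(x;\hbar)(-i\hbar\p)^\beta$, whose coefficients converge in $C^\infty$ along the sequence. Its symbol $\sum c_\beta(x;0)\eta^\beta$ is a function on $T^*M$ that is polynomial in the fibers. The following lemma is of a standard type, compare \cite{GL}.

\begin{lemma}\label{lem_measure}
After passing to a subsequence, there is a probability measure $\mu$ on the unit cosphere bundle $S^*M$ such that
$$
\int_MQ_1\varphi\,\overline{Q_2\varphi}\to\int_{S^*M}b_1\overline{b_2}\,d\mu
$$
for all $\hbar$-differential operators $Q_1,Q_2$ with symbols $b_1,b_2$.
\end{lemma}

\begin{proof}
Elliptic regularity gives $\norm{Q\varphi}=O(1)$ for every $Q$, and hence $\norm{(\hbar^2\Delta_g+1)\varphi}=O(\hbar)$. The trace theorem gives $\norm{Q\varphi}_{L^2(\p M)}=O(\hbar^{-1/2})$, while Rellich's identity shows that $f=\hbar\p_\nu\varphi$ is bounded in $L^2(\p M)$. By the equation and the boundary condition, $Q\varphi|_{\p M}=Q_0f$ for an $\hbar$-differential operator $Q_0$ on $\p M$. Thus
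$$
\norm{Q\varphi}^2_{L^2(\p M)}\le\norm{Q_0^*Q_0f}_{L^2(\p M)}\norm f_{L^2(\p M)}=O(\hbar^{-1/2}).
$$

Embed $M$ in a closed Riemannian manifold, extend the operators to it, and let $H^k_\hbar$ be its semiclassical Sobolev spaces. In boundary normal coordinates, $Q(1_M\varphi)-1_MQ\varphi$ is a finite sum of terms $\hbar(\hbar\p_s)^k(f_k\otimes\delta(s))$. Here $\norm{f_k}_{L^2(\p M)}=O(\hbar^{-1/4})$ by the above estimate. So the difference is $O(\hbar^{1/4})$ in $H_\hbar^{-k_0}$ for some $k_0$. Moreover, $1_MQ\varphi$ is bounded in $H_\hbar^{1/4}$, since extension by zero is bounded on $H^{1/4}$.

Let $\mu$ be a semiclassical measure of a subsequence of $1_M\varphi$, see \cite[Chapter 5]{Zworski}. It is supported over $M$. Take $\chi\in C_0^\infty(\R;[0,1])$ equal to one near $0$, and insert $\chi(-\hbar^2\Delta_g/\Lambda^2)$ in front of both factors $1_MQ_i\varphi$. The two bounds just proved give
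$$
\limsup_{\hbar\to0}\Big|\int_MQ_1\varphi\,\overline{Q_2\varphi}-\int\chi(|\eta|^2/\Lambda^2)^2\,b_1\overline{b_2}\,d\mu\Big|\le C\Lambda^{-1/4}.
$$
We let $\Lambda\to\infty$. The choice $Q_1=Q_2=\hbar^2\Delta_g+1$ shows that $\mu$ is supported in $S^*M$, and the claimed limit follows. The choice $Q_1=Q_2=1$ shows that $\mu$ has mass one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_silent}]
Suppose that infinitely many eigenvalues are silent. As the problem is real, we obtain a sequence of silent $\psi$ of the above form.

By controllability and the open mapping theorem there are sources $F$, bounded in $L^2((-T_0,0)\times\Src)$, with $u_F[0]=(0,\overline\psi)$. Then \eqref{moment} gives $1\le C\norm\psi_{L^2(\Src)}$, and therefore
\begin{equation}\label{mass}
\int\sigma^2d\mu>0 .
\end{equation}

Let $\mathcal L=\hbar^2(L^t-\lambda a+\lambda^2)$. The complex conjugate of \eqref{mode} gives
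$$
\mathcal L\varphi=\hbar^2\big(\lambda^2-\overline\lambda^2-(\lambda+\overline\lambda)a\big)\varphi=(-4i\alpha\hbar+2\alpha\hbar^2a)\varphi .
$$
Let $Q$ have the symbol $b$, and let $X$ be the geodesic vector field, that is, the Hamilton field of $|\eta|^2/2$. The operator $\hbar^{-1}[\mathcal L,Q]$ has the symbol $-2iXb$. Hence $\mathcal LQ\varphi=\hbar Q'\varphi$, where $Q'$ has the symbol $-2i(Xb+2\alpha_0b)$. We take $v=Q\varphi$ in Lemma \ref{lem_silent}, and obtain $|\int\sigma^2\overline\varphi\,Q\varphi|\le C\norm{Q'\varphi}$. By Lemma \ref{lem_measure},
\begin{equation}\label{transport}
\Big|\int\sigma^2b\,d\mu\Big|\le2C\sup_{S^*M}|Xb+2\alpha_0b| .
\end{equation}
The constant does not depend on $b$. By the Weierstrass theorem the fiberwise polynomials are dense in $C^1(S^*M)$, so \eqref{transport} holds for all $b\in C^1(S^*M)$.

There is $\vartheta\in C^\infty(S^*M)$ with $X\vartheta=-1$. Indeed, we may take the exit time from a slightly larger non-trapping manifold with strictly convex boundary, see \cite[Chapter 3]{PSU}. For $b=e^{2\alpha_0\vartheta}$ the right-hand side of \eqref{transport} vanishes. Since $b>0$, this contradicts \eqref{mass}.
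\end{proof}

\begin{lemma}\label{lem_codim}
Suppose that only finitely many eigenvalues are silent. Then $\MM$ has finite codimension, and $\MM+C_0^\infty(V)^2=\HH$ for every nonempty open $V\subset M^\inter$.
\end{lemma}

\begin{proof}
The space $\MM$ is invariant under the resolvent of $\Gen$ in the right half-plane. The resolvent set is connected, so by analytic continuation $\MM$ is invariant under the whole resolvent, and under the Riesz projections $\Pi_\lambda$. Let $\mathcal N$ be the annihilator of $\MM$. If $\Ran\Pi_\lambda\not\subset\MM$, then $\Pi_\lambda^t\mathcal N$ is a nonzero finite dimensional subspace of $\mathcal N$ that is invariant under $\Gen^t$. It contains an eigenvector, so $\lambda$ is silent. Thus $\MM$ contains all but finitely many generalized eigenspaces. By Keldysh's theorem it has finite codimension.

Since $\Gen$ preserves $C_0^\infty(V)^2$, the elements of $\mathcal N$ that vanish on $C_0^\infty(V)^2$ form a finite dimensional space invariant under $\Gen^t$. If this space were nonzero, it would contain some $m_\psi$, and $\psi$ would vanish in $V$. This is excluded by elliptic unique continuation for \eqref{mode}.
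\end{proof}

\subsection{Recovery of the intensity}

\begin{lemma}\label{lem_sigma}
Let $f\in C^\infty(M)$ and suppose that $(fv_\phi,v_{\phi'})=0$ for all $\phi,\phi'$. Then $f=0$.
\end{lemma}

\begin{proof}
For $\zeta\in C_0^\infty(M^\inter)^2$, let $v^\zeta$ be the smooth solution of $P^tv=0$ with zero Dirichlet data and $v[0]=\zeta$. By the estimate dual to \eqref{decay}, its state decays exponentially in $L^2\times H^{-1}$ as $t\to-\infty$, and so do the states of its time derivatives. Thus \eqref{duhamel} with $F=fv^\zeta$ defines a smooth function $u^\zeta$, and
\begin{equation}\label{smoothing}
\|u^\zeta(0)\|_{H^1(M)}\le C\norm\zeta_{L^2(M)^2}.
\end{equation}
If $F\in L^2((-\infty,t_0)\times M)$, then Green's formula reads
\begin{equation}\label{green}
\int_{-\infty}^{t_0}\int_MFv^\zeta=\int_M\big(\p_tu_F\,v^\zeta-u_F\,\p_tv^\zeta+au_Fv^\zeta\big)\Big|_{t=t_0}.
\end{equation}

Take first $F=fv_\phi$. By assumption $\p_\nu u_F=0$, so $u_F$ vanishes for large $t$ by \eqref{obs}. Now \eqref{green} gives $\iint fv_\phi v^\zeta=0$ for all $\phi$, which means that $\p_\nu u^\zeta=0$.

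Let $z\in\p M$ and suppose that $\zeta=0$ on $B(z,h)$. Then $Pu^\zeta=0$ in the double cone $\{|t|+d(x,z)<h\}$, and Lemma \ref{lem_uc} gives $u^\zeta[0]=0$ on $B(z,h)$. By \eqref{green}, the symmetric form
$$
\mathcal B(\zeta,\zeta')=\int_{-\infty}^0\int_Mfv^\zeta v^{\zeta'}
$$
therefore vanishes if one argument is supported in $B(z,h)$ and the other is zero there.

Two distinct interior points have different distances to some $z\in\p M$. Otherwise they would share a closest boundary point, and would lie at the same distance along its normal geodesic. A partition of unity now shows that $\mathcal B(\zeta,\zeta')=0$ whenever the supports of $\zeta$ and $\zeta'$ are disjoint. By \eqref{green} we have $\mathcal B(\zeta,(0,\zeta_1'))=-\int u^\zeta(0)\zeta_1'$, so the map $\zeta\mapsto u^\zeta(0)$ does not increase supports. It is a differential operator by Peetre's theorem, and a differential operator satisfying \eqref{smoothing} is zero.

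The time derivatives of $v^\zeta$ also have their initial states in $C_0^\infty(M^\inter)^2$. Hence $u^\zeta$ vanishes to infinite order at $t=0$, and $fv^\zeta(0)=(Pu^\zeta)(0)=0$. As $\zeta$ is arbitrary, $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_white}]
By \eqref{virtual}, $\p_\nu w_1^\phi=\p_\nu w_2^\phi$ for all $\phi$. By \eqref{obs} for both media, the map $w_1^\phi[0]\mapsto w_2^\phi[0]$, with $\phi$ supported in $t<0$, is well defined and extends to an isomorphism $U:\MM_1\to\MM_2$. The free waves with states $f\in\MM_1$ and $Uf$ have the same Neumann trace for $t>0$. Using \eqref{obs} again, we get
\begin{equation}\label{intertwine}
Ue^{t\Gen_1}=e^{t\Gen_2}U\quad\text{on }\MM_1,\qquad t\ge0.
\end{equation}

By Proposition \ref{prop_silent} and Lemma \ref{lem_codim}, $\MM_j$ has finite codimension. Its subspace $e^{t\Gen_j}\MM_j$, $t\ge0$, has the same codimension, so the two are equal. Consequently \eqref{intertwine} and the equality of the traces hold for all $t\in\R$, and $U$ maps smooth vectors to smooth vectors. Every smooth free wave with state in $\MM_j$ is thus a component of a pair, with $\Omega_j=M_j$ and any $T$. The second claim of Lemma \ref{lem_codim} now gives (H).

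Let $\rho$ be a function on $M_1$ with positive definite Hessian, and add a constant so that $\rho\ge0$. Proposition \ref{prop_fol} and Lemma \ref{lem_glue} show that the media are equivalent on $M_1$. The set $\Psi(M_1)$ is open and compact, so it is $M_2$.

By \eqref{gauge} we have $u_{1,\kappa\Psi^*F}=\kappa\Psi^*u_{2,F}$, and therefore $\Psi^*v_{2,\phi}=\kappa v_{1,\phi}$. The correlations are $(\sigma_j^2v_{j,\phi},v_{j,\phi'})$. Hence Lemma \ref{lem_sigma} applies in the first medium to $f=\sigma_1^2-\kappa^2\Psi^*\sigma_2^2$, and $f=0$.
\end{proof}

\section{Complementary results}\label{sec_comp}

The control condition in Theorem \ref{th_white} was used only through the conclusion of Proposition \ref{prop_silent}. For either medium it can therefore be replaced by the generic condition below.

\begin{proposition}\label{prop_generic}
Fix a medium as in Section \ref{sec_white} and a nonempty open set $\Src\subset M^\inter$. In the Fr\'echet space of real smooth functions supported in $\overline\Src$, the functions $\sigma$ for which no eigenvalue is silent form a residual set.
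\end{proposition}

\begin{proof}
Fix an eigenvalue $\lambda$ and a basis $\psi_1,\dots,\psi_m$ of the solutions of \eqref{mode}. Since $-\lambda$ is not an eigenvalue, we can solve $(L^t-\lambda a+\lambda^2)v=0$ with arbitrary Dirichlet data. Let $v_1,\dots,v_m$ be linearly independent smooth solutions. By Lemma \ref{lem_silent}, $\lambda$ is not silent if
$$
J(\sigma)=\det\Big(\int_M\sigma^2\psi_iv_k\Big)_{i,k=1}^m\ne0 .
$$
By elliptic unique continuation and induction on $m$, the determinants $\det(\psi_i(x_l))$ and $\det(v_k(x_l))$ are nonzero on open dense subsets of $\Src^m$. Choose $(x_1,\dots,x_m)$ in both subsets. Then $J(\sigma)\neq0$ when $\sigma^2$ is close enough to $\sum_l\delta_{x_l}$ in the weak sense. So $J$ is a nonzero continuous polynomial, and $\{J\ne0\}$ is open and dense. It remains to intersect over the countably many eigenvalues.
\end{proof}

We end with two limitations of Theorem \ref{th_local}, both based on one observation. Consider two media on the same manifold. Suppose that $\TT$ is a bounded invertible operator on $L^2(\R\times N)$ such that
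\begin{equation}\label{same}
\p_\nu u_{2,\TT F}=\p_\nu u_{1,F}\quad\text{on }\R\times\Rec .
\end{equation}
Put $\xi_1(v)=\WN(1_Nv)$ and $\xi_2(v)=\WN(\TT^*1_Nv)$. Then $\xi_2^*=\TT\xi_1^*$, so $Y_1=Y_2$ by \eqref{corr}. Both noises satisfy (N1) and the inequality in (N2), since $\Ran\xi_j^*=L^2(\R\times N)$.

First, the absorption cannot be found where correlated noise acts. Let the two media differ only in $a$, and only inside $N$. Define
$$
\TT F=P_2u_{1,F}=F+(a_2-a_1)\p_tu_{1,F}.
$$
This operator is bounded by \eqref{decay} and Young's inequality, and its inverse is obtained by exchanging the indices. We have $u_{2,\TT F}=u_{1,F}$, so \eqref{same} holds. Thus Theorem \ref{th_white} needs some restriction on the correlations of the noise.

Second, the convexity of $\Rec$ is essential.

\begin{proposition}
In every dimension $n\ge2$ there are two models that satisfy all the assumptions of Theorem \ref{th_local} except that $\Rec$ is flat, that have $Y_1=Y_2$ on $\R\times\Rec$, and whose media are not equivalent near any point of $\Rec$.
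\end{proposition}

\begin{proof}
Let $M=\mathbb T^{n-1}\times[0,\pi]$ be flat, and denote the last coordinate by $s$. We use a Gel'fand--Levitan isospectral deformation, see \cite{PT}. Let
$$
\theta(s)=1+\int_0^s\sin^2r\,dr,\qquad e(s)=\frac{\sin s}{\theta(s)},
$$
and take $a_j=1$, $A_j=0$, $q_1=0$ and $q_2=-2(\log\theta)''$. Define
$$
\TT f(s)=f(s)-e(s)\int_0^sf(r)\sin r\,dr .
$$
One checks that $q_2=-2(e\sin s)'$ and $e''+e=q_2e$. If $f(0)=0$, two integrations by parts give
$$
(\TT f)''-\TT(f'')=-2(e\sin s)'f-(e''+e)\int_0^sf(r)\sin r\,dr=q_2\TT f .
$$
The Volterra operator $\TT$ is invertible on $L^2(M)$ and on $H^1(M)$. It preserves the values at $s=0$ and $s=\pi$ and the derivative at $s=0$. Hence it intertwines the Dirichlet problems for $P_1$ and $P_2$. In particular, $P_2$ satisfies \eqref{decay}, and $u_{2,\TT F}=\TT u_{1,F}$.

Let $D$ and $D'$ be small open balls in $\mathbb T^{n-1}$ with $\overline D\subset D'$, and put
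$$
\Rec=D\times\{0\},\qquad N=M\setminus(D\times[0,1)),\qquad\Src=M\setminus(\overline{D'}\times[0,2]).
$$
Let $\Src'$ be the interior of $N$ in the topology of $M$. The sets $N$ and $\Src$ are stable under increasing $s$, so $\TT$ and $\TT^{-1}$ preserve $L^2(N)$ and $L^2(\Src)$. Thus \eqref{same} holds. Every reflected line enters $\Src$ within a bounded time. Hence $P_1$ is exactly controllable from $\Src$, by odd reflection to a torus and \cite{RT}, and conjugation by $\TT$ gives the same for $P_2$.

An equivalence near a point of $\Rec$ would have $\Psi=\mathrm{id}$ and, by \eqref{gauge1}, $\kappa=1$. It would force $q_2=0$ there, whereas $q_2(s)=-4s+O(s^2)$.
\end{proof}

\end{document}
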